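\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cdbc}[1]{D^b_c(#1)}
\newcommand{\fmf}[3]{\Phi^{#1}_{\scriptscriptstyle #2\rightarrow #3}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\bR}{\mathbf R}
\newcommand{\SHom}{\mathcal{H}om}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bbP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Id}{Id}

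\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A numerical Bondal--Orlov criterion]{A numerical Bondal--Orlov criterion for singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic zero an integral functor on a reduced scheme with arbitrary singularities is fully faithful if and only if it preserves the dimensions of the Ext groups between skyscraper sheaves. The kernel has to be properly supported and of finite homological dimension over the target. In fact it is enough that the images of the points be non-zero and pairwise orthogonal, and that their self-extensions be no larger than those of the points in one degree out of every $m+1$, where $m$ is the local dimension. The criterion also holds for connected schemes with no embedded points and at least one smooth point, and, with a condition on an Euler characteristic, in positive characteristic. Examples show that these hypotheses, and each of the degrees, are needed. The main step is a trace argument which splits the adjunction unit on skyscraper sheaves.
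\end{abstract}
\maketitle

{\small \tableofcontents}

\section*{Introduction}

Let $\Phi$ be the integral functor defined by a kernel $\cK$ on $X\times Y$, and write $\cK_x=\Phi(\cO_x)$ for the derived fibre of $\cK$ over a closed point $x\in X$. For smooth projective varieties in characteristic zero, Bondal and Orlov \cite{BO95} (see also \cite{Bri99}) showed that $\Phi$ is fully faithful exactly when the objects $\cK_x$ are simple, pairwise orthogonal, and have no self-extensions outside the degrees $0,\dots,\dim X$. Their criterion only asks for the dimensions of some Ext groups between individual fibres. It requires no knowledge of the action of $\Phi$ on morphisms, nor of the infinitesimal variation of $\cK_x$ with $x$.

Hern\'andez Ruip\'erez, L\'opez Mart\'{\i}n and Sancho de Salas gave a criterion for integral projective Gorenstein schemes \cite[Thm.~1.22]{HLS07}, and later for Cohen--Macaulay ones \cite[Thm.~3.6]{HLS09}. Sancho de Salas \cite[Thm.~2.2]{San09} treated all integral projective schemes, and L\'opez Mart\'{\i}n \cite{Lop17} considered quasi-projective schemes. The last three papers also contain variants in positive characteristic. In the smooth case the theorem has been extended to Deligne--Mumford stacks \cite{LP,HP}, and Pareschi \cite{Par} replaced part of the vanishing conditions by bounds on the dimensions of the non-vanishing loci.

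The singular criteria of \cite{HLS07,HLS09,San09} test $\Phi$ on locally complete intersection zero cycles, or on Koszul complexes of systems of parameters. At a singular point these objects are never reduced, so one has to know the kernel over an infinitesimal neighbourhood of the point. Skyscraper sheaves were set aside in \cite{HLS07} because the Betti numbers
\[
\beta_i(x)=\dim\Ext^i_X(\cO_x,\cO_x)
\]
of a singular point are non-zero for all $i\ge 0$, which seemed to rule out an effective criterion based on them.

We show that the dimensions of the Ext groups between the fibres do decide full faithfulness, whatever the singularities are. Call a kernel $\cK\in\cdbc{X\times Y}$ \emph{admissible} if it has finite homological dimension over $Y$ and its support is proper over both factors. Put $m_x=\dim\cO_{X,x}$.

\begin{thm*}[Theorem \ref{t:main}]
Let $X$ and $Y$ be separated schemes of finite type over an algebraically closed field of characteristic zero. Assume that $X$ has no embedded points and that each of its connected components contains a smooth point; for instance, $X$ may be any reduced scheme. For an admissible kernel $\cK$ the following are equivalent.
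\begin{enumerate}
\item[(i)] $\Phi$ is fully faithful.
\item[(ii)] $\dim\Hom^i(\cK_x,\cK_y)=\dim\Ext^i_X(\cO_x,\cO_y)$ for all closed points $x,y$ and all $i$.
\item[(iii)] The objects $\cK_x$ are non-zero and pairwise orthogonal, and
\[
\dim\Hom^i(\cK_x,\cK_x)\le\beta_i(x)\quad\text{for every $i\in(m_x+1)\mathbb Z$.}
\]
\end{enumerate}
\end{thm*}

Thus, of the hypotheses of \cite[Thm.~1.22]{HLS07}, we drop the Gorenstein condition, projectivity, irreducibility and the finite homological dimension over $X$, and we weaken reducedness. If the kernel does have finite homological dimension over $X$, only an explicit finite range of degrees has to be inspected (Corollary \ref{c:effective}). In that case the new condition and the old ones can also be mixed point by point, which gives a statement containing the characteristic zero criteria of \cite{HLS07,HLS09,San09} (Corollary \ref{c:mixed}). Even for a smooth variety of dimension $m$, condition (iii) asks for less than Bondal and Orlov did, since self-extensions need to vanish only in the degrees $\pm(m+1),\pm2(m+1),\dots$. None of these degrees can be omitted. The theorem also fails if either hypothesis on $X$, or the finite homological dimension over $Y$, is removed (Subsection \ref{ss:sharp}). In characteristic $p$ it remains true provided that $p$ does not divide $\chi(\Phi(\cO_X),\cK_x)$.

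Counting dimensions is enough because, for kernels of non-zero rank, orthogonality forces $\Phi$ to be faithful on skyscraper sheaves.

\begin{thm*}[Theorem \ref{t:split}]
Let $X$ be reduced, and let $\cK$ be an admissible kernel of finite homological dimension over $X$ whose fibres are pairwise orthogonal. If $\chi(\Phi(\cO_X),\cK_x)$ is non-zero in the base field, then
\[
\Phi\colon\Ext^i_X(\cO_x,\cO_x)\to\Hom^i(\cK_x,\cK_x)
\]
is injective for every $i$.
\end{thm*}

In \cite{Bri99,HLS07} injectivity is obtained for $i=1$ at a general smooth point, from the Kodaira--Spencer map. We need it in all degrees and at the singular points. It comes from the trace of a bimodule supported on the diagonal. This trace need not be $\cO_X$-linear, but it is a morphism of sheaves, so it acts on local cohomology, and that is enough. Splitting a unit by a normalised trace is an old device; for bimodules it appears, for example, in the use of invertible quantum dimensions in \cite{CR16}. Two other ingredients are borrowed. The study of the kernel of the composition of $\Phi$ with its adjoint goes back to \cite{BO95,Bri99}, and its reduction to a rank computation to \cite{HLS07,HLS09}. The use of the intersection theorem for integral functors is due to Bridgeland and Maciocia \cite{BrM02}.

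The paper has two parts. The first is local algebra and ends with the trace argument. The second proves the criterion, shows that it is sharp, and gives applications to smoothness, to equivalences and to Gorenstein fibrations.

\medskip

Throughout, schemes are separated and of finite type over an algebraically closed field $k$, of any characteristic unless otherwise stated. The letters $x,y$ denote closed points, and $\fp$ denotes an arbitrary point. We write $D(X)$ for the derived category of complexes with quasi-coherent cohomology. The superscripts $b$ and $-$ mean bounded and bounded above, and the subscript $c$ means coherent cohomology. Finite homological dimension over a scheme means finite Tor-dimension over it. For projective morphisms this is the same as the finite projective dimension of \cite{HLS07}, by \cite[Prop.~1.6]{HLS07}. Note that $\beta_i(x)=0$ for $i<0$.

\section{Bimodules supported on the diagonal}

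\subsection{Preliminary results}

Let $(A,\fm,k)$ be the local ring of a scheme at a closed point, and let $d=\dim A$. We use two classical facts about a non-exact complex
\[
0\to F_s\to\dots\to F_0\to0
\]
of finite free $A$-modules with homology of finite length. The \emph{new intersection theorem} says that $s\ge d$ \cite[\S9.4]{BH}. The \emph{acyclicity lemma} says that if $s\le\depth A$, then the only homology is $H_0$ \cite{PS73}.

For a complex $W$ of $A$-modules we write $\mu^i(W)=\dim\Ext^i_A(k,W)$ for its Bass numbers.

\begin{lem}\label{l:bass}
Let $W$ be a bounded above complex whose cohomology modules have finite length.
\begin{enumerate}
\item If $W$ is bounded and its lowest non-zero cohomology is in degree $a$, then $\mu^i(W)\ne0$ for $a\le i\le a+d$.
\item If $\mu^i(W)=0$ for all negative multiples $i$ of $d+1$, then $W$ is bounded.
\item If $A$ is regular, $\mu^0(W)\le1$, and $\mu^i(W)=0$ for all non-zero multiples $i$ of $d+1$, then $W$ has at most one non-zero cohomology module.
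\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F$ be the minimal free resolution of the Matlis dual of $W$, indexed homologically. Then $F_i$ has rank $\mu^i(W)$. Moreover $F_i=0$ for $i<a$ and $H_a(F)\neq0$. If $F_i=0$ for some $a<i\le a+d$, then $F_{<i}$ is a direct summand of $F$. It is non-exact, has homology of finite length and has length less than $d$. This contradicts the new intersection theorem.

(2) Choose a K-injective resolution $I$ of $W$ by injective modules in which the cycles form an essential submodule of each $I^i$. This is possible after splitting off a contractible summand \cite[App.~B]{Kra05}. The socle of $I^i$ then consists of cycles, so its dimension is $\mu^i(W)$. The complex of injectives $J=\Gamma_\fm(I)$ is quasi-isomorphic to $W$, because the cohomology of $W$ is $\fm$-torsion, and $J^i=0$ whenever $\mu^i(W)=0$. Hence the part of $J$ lying strictly between two consecutive negative multiples of $d+1$ is a direct summand of $J$. This summand has cohomology of finite length and at most $d$ non-zero Bass numbers, so it is acyclic by (1). Therefore $H^i(W)=0$ for $i\le-(d+1)$.

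(3) The complex $W$ is bounded by (2), and we may assume that it is non-zero. Take $F$ as in (1). By the proof of (1), every non-zero direct summand of $F$ has $d+1$ consecutive non-zero terms. One of their degrees is a multiple of $d+1$, and so is $0$. Since $\mu^0(W)\le1$, it follows that $F_0\simeq A$ and that $F$ is indecomposable. As $A$ is a domain, one of the differentials $F_1\to F_0$ and $F_0\to F_{-1}$ vanishes. Also $F_{d+1}=F_{-d-1}=0$. A complex splits at any zero differential, so $F$ lies either in the degrees $[0,d]$ or in the degrees $[-d,0]$. The acyclicity lemma now applies.
\end{proof}

We denote by $\Kos(f)$ the Koszul complex of a system of parameters $f=(f_1,\dots,f_d)$, placed in the degrees $[-d,0]$.

\begin{lem}\label{l:koszul}
Let $W$ be a complex with cohomology modules of finite length. If $H^a(W)\ne0$, then $\Hom^i_{D(A)}(\Kos(f),W)\ne0$ for $a\le i\le a+d$.
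\end{lem}

\begin{proof}
Multiplication by $f_1$ on $H^a(W)$ has non-zero kernel and cokernel. So $\bR\Hom(\Kos(f_1),W)$ has non-zero cohomology in the degrees $a$ and $a+1$. Its cohomology again has finite length, and we repeat the argument with $f_2,\dots,f_d$.
\end{proof}

\subsection{The trace of a bimodule}\label{ss:trace}

Now let $A$ be a finitely generated $k$-algebra and $U=\Spec A$. We regard $A\otimes_kA$-modules as $A$-bimodules. Fix an object $M$ of $\cdbc{A\otimes_kA}$ whose cohomology is supported on the diagonal and which is perfect as a complex of right $A$-modules. Its rank $r$ as such a complex is a locally constant integer on $U$. For $N\in D(A)$, we view $M\lotimes_AN$ as an object of $D(A)$ through the left action. We say that $M$ is \emph{trivial} over an open set $V\subseteq U$ if $V$ is covered by open sets $U'$ such that $M|_{U'\times U'}\simeq\cO_\Delta$.

For a complex of sheaves of abelian groups, $H^t_\fp$ will denote the hypercohomology, with supports in the closed point, of its restriction to the spectrum of the local ring at $\fp$. On quasi-coherent sheaves this is the usual local cohomology. In particular, every additive endomorphism of the sheaf $\cO_U$ acts on $H^t_\fp(A_\fp)$.

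\begin{prop}\label{p:trace}
There exist a $k$-linear endomorphism $\tau$ of the sheaf $\cO_U$ and a constructible subset $\Sigma\subseteq U$ with the following properties.
\begin{enumerate}
\item On every reduced open subscheme of $U$, $\tau$ is multiplication by $r$. On every open set over which $M$ is trivial, $\tau$ is the identity.
\item Let $\fp\in U$ and $t=\depth A_\fp$. If $\tau$ does not vanish on the socle of $H^t_\fp(A_\fp)$, then $\fp\in\Sigma$.
\item If $x\in\Sigma$ is a closed point, then $k(x)$ is a direct summand of $M\lotimes_AN$ for some $N\in D(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a surjection $R=k[z_1,\dots,z_e]\to A$, written $f\mapsto\bar f$, and a Tate resolution $S\to A$ \cite{Tate}. Thus $S$ is a graded commutative dg algebra in non-positive degrees, $S^0=R$, each $S^i$ is a finite free $R$-module, and $S\to A$ is a quasi-isomorphism. Restriction of scalars $D(A)\to D(S)$ is an equivalence. Its inverse is $A\lotimes_S-$, so it respects derived tensor products.

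\medskip\noindent
a) \emph{A model of $M$ on which traces can be taken.}

\medskip
Since its cohomology is supported on the diagonal, $M$ is isomorphic to a bounded complex of finite $A\otimes_kA$-modules killed by some power, say the $n$-th, of the ideal of the diagonal \cite[Lemma~7.40]{Rou08}. Put
\[
\delta_j=z_j\otimes1-1\otimes\bar z_j\in R\otimes_kA,\qquad
\Gamma=(S\otimes_kA)/(\delta_1^n,\dots,\delta_e^n).
\]
Then $M$ is a dg $\Gamma$-module. The ring $\Gamma^0=A[\delta_1,\dots,\delta_e]/(\delta_1^n,\dots,\delta_e^n)$ is finite and free over $A$, and hence so is each $\Gamma^i$.

Take a bounded above semi-free resolution $F\to M$ over $\Gamma$ with finitely many generators in each degree. It is a complex of finite free right $A$-modules. Since $M$ is perfect over $A$ on the right, for $s\ll0$ the quotient complex
\[
P=\bigl(0\to F^s/dF^{s-1}\to F^{s+1}\to F^{s+2}\to\cdots\bigr)
\]
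is quasi-isomorphic to $F$, and is a bounded complex of finite projective $A$-modules. The kernel of $F\to P$ is a dg submodule, because $\Gamma$ lies in non-positive degrees. So $P$ is a dg $\Gamma$-module representing $M$.

\medskip\noindent
b) \emph{Definition of $\tau$, and proof of} (1).

\medskip
Let $E=\Hom^\bullet_A(P,P)$, and let $\lambda\colon S\to E$ be the morphism of dg algebras given by the left action. Composition makes $E$ a dg $S$-bimodule. Since $S$ is graded commutative, the graded commutators $[\lambda(s),\varphi]$, with $s\in S$ and $\varphi\in E$, span a dg sub-bimodule. Let $L$ be the quotient. The two actions of $S$ on $L$ agree up to the usual signs, and $\lambda$ induces a morphism of dg $S$-modules $u\colon S\to L$. The supertrace $\str\colon E\to A$ is an $A$-linear chain map which kills graded commutators, so it factors through $L$.

The complex $L$ is a bounded complex of finite $\Gamma^0$-modules. Since the $\delta_j$ are nilpotent, both $\Spec\Gamma^0\to\Spec R$ and $\Spec\Gamma^0\to U$ identify the underlying space of $\Spec\Gamma^0$ with that of $U\subseteq\Spec R$, and they do so in the same way. Hence, whether we sheafify $L$ over $R$ or over $A$, we obtain the same complex of sheaves $\cL$. Sheafifying $u$ over $R$ and $\str$ over $A$, we get morphisms of complexes of sheaves of $k$-vector spaces on $\Spec R$,
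\begin{equation}\label{e:tau}
\widetilde S\xrightarrow{\ u\ }\cL\xrightarrow{\ \str\ }\cO_U .
\end{equation}
Their composition factors through the quasi-isomorphism $\widetilde S\to\cO_U$, and this defines $\tau$. Explicitly, for $f,g\in R$,
\[
\tau(\bar f/\bar g)=\str\bigl(\lambda(f)\lambda(g)^{-1}\colon P_{\bar g}\to P_{\bar g}\bigr).
\]

The endomorphism $\lambda(f)\lambda(g)^{-1}-\bar f/\bar g$ is nilpotent. Its trace on each term of $P_{\bar g}$ therefore vanishes if $A_{\bar g}$ is reduced, and then $\tau(\bar f/\bar g)=r\bar f/\bar g$. If $M$ restricts to the diagonal bimodule over $A_{\bar g}$, then $P_{\bar g}$ is homotopy equivalent to $A_{\bar g}$, and $\lambda(f)\lambda(g)^{-1}$ acts on its cohomology as $\bar f/\bar g$. Homotopy invariance of the supertrace gives $\tau(\bar f/\bar g)=\bar f/\bar g$. This proves (1).

\medskip\noindent
c) \emph{Definition of $\Sigma$, and proof of} (2).

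\medskip
Under $D(S)\simeq D(A)$, the morphism $u$ corresponds to a morphism $v\colon A\to L'$ in $\cdbc A$. Set
\[
\Sigma=\{\fp\in U\mid v\otimes k(\fp)\colon k(\fp)\to L'\lotimes_Ak(\fp)\ \text{is non-zero on $H^0$}\}.
\]
Represent $L'$ by a bounded above complex of finite free modules, and $v(1)$ by a cocycle $c$. Then $\fp\in\Sigma$ if and only if adjoining the column $c$ to the matrix of $L'^{-1}\to L'^0$ increases its rank over $k(\fp)$. So $\Sigma$ is constructible.

Let $\xi$ be an element of the socle of $H^t_\fp(A_\fp)$ with $\tau(\xi)\ne0$. By \eqref{e:tau}, the action of $\tau$ on $H^t_\fp(A_\fp)$ factors through $H^t_\fp(u)$. Since $u$ and $v$ are isomorphic as morphisms in $D(R)$, we get $H^t_\fp(v)(\xi)\ne0$. The lowest cohomology of $\bR\Gamma_\fp(A_\fp)$ is in degree $t$. Hence there is a morphism $k(\fp)[-t]\to\bR\Gamma_\fp(A_\fp)$ in $D(A_\fp)$ which sends $1$ to $\xi$. Tensoring it with $v$ gives a commutative square
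\[
\begin{array}{ccc}
k(\fp)[-t]&\longrightarrow&L'\lotimes_Ak(\fp)[-t]\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\bR\Gamma_\fp(A_\fp)&\longrightarrow&\bR\Gamma_\fp(L'_\fp).
\end{array}
\]
The composition through the lower left corner is non-zero on $H^t$. So the top arrow is non-zero on $H^t$, that is, $\fp\in\Sigma$.

\medskip\noindent
d) \emph{Proof of} (3).

\medskip
Let $Q$ be a semi-free resolution of $k(x)$ over $S$, and consider the morphisms of left dg $S$-modules
\[
Q\xrightarrow{\ \lambda\otimes1\ }E\otimes_SQ\longrightarrow L\otimes_SQ .
\]
Since the two actions on $L$ agree, their composition corresponds in $D(A)$ to $v\otimes k(x)$. This comes from a morphism of complexes of $k(x)$-vector spaces which has source $k(x)$ and is non-zero on $H^0$. It is therefore a split monomorphism, and so $k(x)$ is a direct summand of $E\otimes_SQ$ in $D(S)$.

Finally $E\simeq P\otimes_AP^*$, where $P^*=\Hom^\bullet_A(P,A)$, with $S$ acting on the left through $P$ and on the right through $P^*$. Thus $N=P^*\otimes_SQ$ is a complex of $A$-modules such that
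\[
E\otimes_SQ\simeq P\otimes_AN\simeq M\lotimes_AN
\]
in $D(S)\simeq D(A)$.
\end{proof}

\section{Fully faithful integral functors}

\subsection{Integral functors and adjoints}

Let $\pi_X$ and $\pi_Y$ be the projections of $X\times Y$. In this section $\cK$ is an \emph{admissible} kernel, that is, an object of $\cdbc{X\times Y}$ which has finite homological dimension over $Y$ and whose support is proper over $X$ and over $Y$. If $X$ and $Y$ are proper and $Y$ is smooth, every object of $\cdbc{X\times Y}$ is admissible. We write
\[
\Phi=\fmf{\cK}{X}{Y}\colon D(X)\to D(Y),\qquad
\Phi(\cF)=\bR\pi_{Y*}(\pi_X^*\cF\lotimes\cK),
\]
and $\cK_x=\Phi(\cO_x)$. By the projection formula, $\Phi$ preserves perfect complexes. It maps $\cdbc X$ to $D^-_c(Y)$, and to $\cdbc Y$ if $\cK$ also has finite homological dimension over $X$.

The next result is standard; compare \cite[Prop.~2.9]{HLS09} and \cite{Riz17}. We recall the proof in the generality that we need.

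\begin{prop}\label{p:adj}
The right adjoint $H$ of $\Phi$ is an integral functor, and $H\circ\Phi\simeq\fmf{\cM}{X}{X}$ for an object $\cM$ of $\cdbc{X\times X}$. If $\cK$ has Tor-amplitude in $[-w,0]$ over both $X$ and $Y$, then the cohomology of $H\Phi(\cO_x)$ lies in the degrees $[-w-\dim X,\,w+\dim Y]$.
\end{prop}

\begin{proof}
After a shift, assume that $\cK$ has Tor-amplitude in $[-w,0]$ over $Y$. Put $\cK'=\bR\SHom(\cK,\pi_Y^!\cO_Y)$. Locally, embed $X$ in an affine space $\mathbb A^e$, and let $\iota$ be the induced immersion in $\mathbb A^e\times Y$. Then $\iota_*\cK$ is perfect of Tor-amplitude in $[-w-e,0]$, and $\iota_*\cK'\simeq(\iota_*\cK)^\vee[e]$ by duality; see \cite[Exp.~III]{SGA6}. So $\cK'$ is bounded and coherent, and has no cohomology in degrees greater than $w$.

Let $H=\fmf{\cK'}{Y}{X}$. Suppose first that $X$ is proper. The counit $\pi_X^*\bR\pi_{X*}\to\Id$, the evaluation $\cK\lotimes\cK'\to\pi_Y^!\cO_Y$ and the trace $\bR\pi_{Y*}\pi_Y^!\cO_Y\to\cO_Y$ define a morphism $\Phi H\to\Id$. For $\cF$ perfect, the induced map $\Hom(\cF,H\cG)\to\Hom(\Phi\cF,\cG)$ is the composition of the isomorphisms
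\begin{align*}
\Hom(\cF,H\cG)&\simeq H^0\bigl(Y,\bR\pi_{Y*}(\pi_X^*\cF^\vee\lotimes\cK')\lotimes\cG\bigr)\\
&\simeq H^0\bigl(Y,(\Phi\cF)^\vee\lotimes\cG\bigr)\simeq\Hom(\Phi\cF,\cG).
\end{align*}
These come from the projection formula, from Grothendieck duality and from the perfectness of $\Phi\cF$. Perfect complexes generate $D(X)$ \cite{Nee96}, so $H$ is right adjoint to $\Phi$. The properness of $\supp\cK$ over $X$ has not been used.

In general, choose a compactification $j\colon X\hookrightarrow\bar X$. The support of $\cK$ is closed in $\bar X\times Y$, so $\cK$ extends by zero. The previous case then says that $\bR j_*\circ H$ is right adjoint to $\Phi\circ j^*$. As $\bR j_*$ is fully faithful, $H$ is right adjoint to $\Phi$.

The kernel of $H\circ\Phi$ is the convolution $\cM=\bR\pi_{13*}(\pi_{12}^*\cK\lotimes\pi_{23}^*\cK')$, computed on $X\times Y\times X$. The tensor product is bounded because $\cK$ has finite homological dimension over $Y$. Its support is closed in $\supp\cK\times X$, and hence is proper over $X\times X$. So $\cM$ belongs to $\cdbc{X\times X}$.

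Under the last hypothesis of the statement, $\cK_x$ lies in the degrees $[-w,0]$. The upper bound follows from the bound on $\cK'$. For the lower bound, $\Phi$ maps $D^{\le0}$ to $D^{\le\dim X}$, so its right adjoint maps $D^{\ge-w}$ to $D^{\ge-w-\dim X}$.
\end{proof}

We denote the unit of the adjunction by $\eta\colon\Id\to H\Phi$, and we write
\[
\cW_x=H\Phi(\cO_x),\qquad\eta_x\colon\cO_x\to\cW_x .
\]
For every $\cF$ in $D(X)$ we have
\begin{equation}\label{e:adj}
\Hom^i(\Phi\cF,\cK_x)\simeq\Hom^i(\cF,\cW_x),
\end{equation}
and the action of $\Phi$ on $\Hom^i(\cF,\cO_x)$ corresponds to composition with $\eta_x$.

\subsection{Orthogonal kernels}

\begin{defn}
The kernel $\cK$ is \emph{orthogonal} if $\Hom^i(\cK_y,\cK_x)=0$ for all $i$ and all closed points $x\ne y$.
\end{defn}

We regard the Koszul complex of a system of parameters of $\cO_{X,y}$ as an object of $\cdbc X$ supported at $y$. Morphisms out of an object supported at $y$ can be computed over $\cO_{X,y}$.

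\begin{lem}\label{l:orth}
Let $\cG$ be a non-zero coherent sheaf supported at $x$. Let $\cF$ be either $\cO_y$ or the Koszul complex of a system of parameters at $y$. Then $\Hom^i(\Phi\cF,\Phi\cG)=0$ for all $i$ if and only if $(x,y)\notin\supp\cM$. In particular, $\cK$ is orthogonal if and only if $\cM$ is supported on the diagonal.
\end{lem}

\begin{proof}
The stalk of $H\Phi(\cG)$ at $y$ is $W=\cM_{(x,y)}\lotimes_{\cO_{X,x}}\cG_x$. It is bounded above and has finitely generated cohomology. Nakayama's lemma, applied to the top cohomology, shows that $W=0$ if and only if $\cM_{(x,y)}=0$. The groups in the statement are the cohomology of $\bR\Hom(\cF_y,W)$, so they vanish if $W=0$.

If $W\ne0$, then $\bR\Hom(\Kos(f),W)\simeq\Kos(f)^\vee\otimes W$ is non-zero, again by Nakayama's lemma. Since $\Kos(f)$ is a finite extension of shifts of $k(y)$, also $\bR\Hom(k(y),W)\neq0$.
\end{proof}

For the rest of this subsection $\cK$ is orthogonal. Then $\cW_x$ is supported at $x$, is bounded above and has cohomology of finite length. By \eqref{e:adj},
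\begin{equation}\label{e:bass}
\dim\Hom^i(\cK_x,\cK_x)=\mu^i(\cW_x).
\end{equation}
Let $\cP=\bR\pi_{1*}\cM\in\cdbc X$, where $\pi_1$ is the projection onto the source factor. By the projection formula,
\begin{equation}\label{e:fibre}
\bR\Gamma(X,\cP\lotimes\cG)\simeq\bR\Gamma(X,H\Phi\cG)\simeq\bR\Hom(\Phi\cO_X,\Phi\cG)
\end{equation}
for every $\cG$. Taking $\cG=\cO_x$, we see that $\cP$ is perfect if and only if all the $\cW_x$ are bounded. In this case we say that $\cK$ \emph{has finite rank}, and its \emph{rank} is the locally constant function
\[
r(x)=\operatorname{rk}_x\cP=\sum_i(-1)^i\operatorname{length}\mathcal H^i(\cW_x)=\chi(\Phi(\cO_X),\cK_x).
\]
By Proposition \ref{p:adj}, $\cK$ has finite rank if it has finite homological dimension over $X$.

Let $j\colon U=\Spec A\hookrightarrow X$ be an affine open subset. Let $M_U$ be the complex of bimodules corresponding to $\cM|_{U\times U}$, with the source factor acting on the right. As $\cM$ is supported on the diagonal, $M_U$ is isomorphic to $\bR\Gamma(U,\cP)$ as a complex of right modules, and
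\begin{equation}\label{e:local}
H\Phi(j_*N)\simeq j_*(M_U\lotimes_AN)
\end{equation}
functorially in $N\in D(A)$. If $\cK$ has finite rank, Proposition \ref{p:trace} applies to $M_U$. We denote the resulting data by $\tau_U$ and $\Sigma_U$.

\begin{lem}\label{l:sigma}
Assume that $\cK$ has finite rank. If $x\in\Sigma_U$ is a closed point, then $\eta_x$ is a split monomorphism.
\end{lem}

\begin{proof}
By Proposition \ref{p:trace}(3) and \eqref{e:local}, there is a split monomorphism $\cO_x\to H(\cG)$ with $\cG=\Phi(j_*N)$. Every morphism $\cO_x\to H(\cG)$ factors through the unit $\eta_x$.
\end{proof}

\begin{thm}\label{t:split}
Let $\cK$ be an admissible orthogonal kernel of finite rank. Let $x$ be a closed point such that $\cO_{X,x}$ is reduced and $r(x)\ne0$ in $k$. Then $\eta_x$ is a split monomorphism. Consequently $\Phi\colon\Hom^i(\cF,\cO_x)\to\Hom^i(\Phi\cF,\cK_x)$ is injective for all $\cF\in D(X)$ and all $i$, and
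\[
\dim\Hom^i(\cK_x,\cK_x)\ge\beta_i(x).
\]
\end{thm}

\begin{proof}
Take a reduced connected affine neighbourhood $U$ of $x$. By Proposition \ref{p:trace}(1), $\tau_U$ is multiplication by a non-zero scalar. For $t=\depth\cO_{X,x}$, the module $H^t_x(\cO_{X,x})$ has a non-zero socle. So $x\in\Sigma_U$ by Proposition \ref{p:trace}(2), and Lemma \ref{l:sigma} applies.
\end{proof}

Suppose that $\cK$ has finite rank, and let $V\subseteq X$ be the largest open set on which $\cP$ is a line bundle in degree zero. By \eqref{e:fibre}, a closed point $x$ lies in $V$ if and only if $\cW_x\simeq\cO_x$. In that case $\eta_x$ is an isomorphism, because it is adjoint to the identity of the non-zero object $\cK_x$. The second part of the next proposition is what allows $X$ to have non-reduced components.

\begin{prop}\label{p:V}
Let $\cK$ be an admissible orthogonal kernel of finite rank.
\begin{enumerate}
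\item For every affine open set $U=\Spec A\subseteq V$, there is an isomorphism of bimodules $M_U\simeq A$. If $V=X$, then $\Phi\colon D(X)\to D(Y)$ is fully faithful.
\item If $X$ has no embedded points and $V$ is not closed, there is a closed point $x\notin V$ such that $\eta_x$ is a split monomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The complex $M_U$ is a single bimodule, invertible as a right module. By \eqref{e:local}, the unit gives a natural transformation $\eta_N\colon N\to M_U\otimes_AN$. Put $\epsilon=\eta_A(1)$. For $a\in A$, linearity gives $\eta_A(a)=a\epsilon$, and naturality with respect to multiplication by $a$ gives $\eta_A(a)=\epsilon a$. Naturality with respect to $A\to k(x)$ shows that $\epsilon$ is non-zero in $M_U\otimes_Ak(x)$ for every closed point $x\in U$. So $\epsilon$ is a basis of the right module $M_U$, and $\eta_A$ is an isomorphism of bimodules.

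Assume that $V=X$. The objects on which $\eta$ is an isomorphism form a triangulated subcategory of $D(X)$. It is closed under direct sums, since $H\Phi$ is an integral functor. For every affine open set $j\colon U\hookrightarrow X$ it contains $j_*\cO_U$, and hence all of $j_*D(U)$. By the Mayer--Vietoris triangles it is the whole of $D(X)$.

(2) Let $\fp$ be a generic point of the non-empty closed set $\overline V-V$. Let $U=\Spec A$ be an affine neighbourhood of $\fp$, and let $T$ be the punctured spectrum of $A_\fp$. By the choice of $\fp$,
\[
T_1:=T\cap V=T\cap\overline V ,
\]
so $T_1$ is open and closed in $T$. It is not empty, because $\fp$ is a specialisation of a point of $V$. In particular $\dim A_\fp\ge1$. Since $\fp$ is not an embedded point, $t=\depth A_\fp\ge1$.

The boundary map $\partial\colon H^{t-1}(T,\cO)\to H^t_\fp(A_\fp)$ is surjective and $A_\fp$-linear. Let $B$ be the image of the direct summand $H^{t-1}(T_1,\cO)$. We claim that $B\ne0$. This is clear if $T_1=T$. Otherwise, the characteristic function of $T_1$ is a non-trivial idempotent of $H^0(T,\cO)$, so it does not lie in the local subring $A_\fp$. Its image in $H^1_\fp(A_\fp)$ is therefore non-zero. Hence $t=1$ and again $B\ne0$.

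Since $\tau_U$ is a morphism of sheaves, it commutes with $\partial$ and preserves the summand $H^{t-1}(T_1,\cO)$. By (1) and Proposition \ref{p:trace}(1), it is the identity on $U\cap V$. So it fixes $B$ pointwise. The non-zero submodule $B$ meets the socle of $H^t_\fp(A_\fp)$, and thus $\fp\in\Sigma_U$. Being constructible, $\Sigma_U$ contains a closed point $x$ of the closure of $\fp$. Then $x\notin V$, and $\eta_x$ splits by Lemma \ref{l:sigma}.
\end{proof}

\subsection{Numerically simple kernels}

\begin{defn}\label{d:simple}
An admissible kernel $\cK$ is \emph{numerically simple} over $X$ if it is orthogonal and every closed point $x\in X$ satisfies
\begin{equation}\tag{N}\label{e:N}
\cK_x\ne0\quad\text{and}\quad\dim\Hom^i(\cK_x,\cK_x)\le\beta_i(x)\ \text{ for all }i\in(m_x+1)\mathbb Z .
\end{equation}
\end{defn}

At a smooth point, \eqref{e:N} says that $\Hom(\cK_x,\cK_x)=k$ and that $\Hom^i(\cK_x,\cK_x)=0$ for the non-zero multiples $i$ of $m_x+1$. A numerically simple kernel has finite rank, by \eqref{e:bass} and Lemma \ref{l:bass}(2).

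\begin{lem}\label{l:N}
Let $\cK$ be an admissible orthogonal kernel of finite rank, and let $x$ be a closed point satisfying \eqref{e:N}.
\begin{enumerate}
\item If $\eta_x$ is a split monomorphism, then $x\in V$.
\item If $x$ is a smooth point, the integer $r(x)$ is non-zero. If moreover $r(x)\neq0$ in $k$, then $x\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\cW_x\simeq\cO_x\oplus\cC$. By \eqref{e:bass},
\[
\dim\Hom^i(\cK_x,\cK_x)=\beta_i(x)+\mu^i(\cC).
\]
Suppose that $\cC\ne0$, and let $a$ be the degree of its lowest cohomology. The interval $[a,a+m_x]$ contains a multiple $i$ of $m_x+1$, and $\mu^i(\cC)\ne0$ by Lemma \ref{l:bass}(1). This contradicts \eqref{e:N}.

(2) The complex $\cW_x$ is non-zero because $\cK_x$ is. By Lemma \ref{l:bass}(3) it has exactly one non-zero cohomology sheaf, and $r(x)$ is the length of this sheaf up to sign. If $r(x)\ne0$ in $k$, then $\eta_x$ splits by Theorem \ref{t:split}, and we apply (1).
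\end{proof}

We can now prove the criterion.

\begin{thm}\label{t:main}
Assume that $X$ has no embedded points and that each connected component of $X$ contains a smooth point. Let $\cK$ be an admissible kernel on $X\times Y$. If $k$ has characteristic zero, the following conditions are equivalent.
\begin{enumerate}
\item $\Phi\colon D(X)\to D(Y)$ is fully faithful.
\item The restriction of $\Phi$ to $\cdbc X$ is fully faithful.
\item $\dim\Hom^i(\cK_x,\cK_y)=\dim\Ext^i_X(\cO_x,\cO_y)$ for all closed points $x,y$ and all $i$.
\item $\cK$ is numerically simple over $X$.
\end{enumerate}
If $k$ has characteristic $p>0$, the same holds after adding to \textup{(3)} and \textup{(4)} the requirement that the rank $\chi(\Phi(\cO_X),\cK_x)$ be prime to $p$ on each connected component.
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Note that (2) also gives $\chi(\Phi(\cO_X),\cK_x)=1$.

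Assume (4). Then $\cK$ has finite rank, so the open set $V$ is defined. By Lemma \ref{l:N}(2), $V$ contains the smooth points, and so it meets every connected component of $X$. If $V$ were not closed, Proposition \ref{p:V}(2) would give a closed point $x\notin V$ at which $\eta_x$ splits. This contradicts Lemma \ref{l:N}(1). Hence $V$ is open and closed, so $V=X$, and (1) follows from Proposition \ref{p:V}(1).
\end{proof}

\begin{rem}
In characteristic zero, and for $X$ as in the theorem, full faithfulness thus depends only on the isomorphism classes of the objects $\cK_x$, as it does in the smooth case. It also follows that if no $\cK_x$ vanishes and $\Phi$ is full on the shifts of the skyscraper sheaves, then $\Phi$ is fully faithful. This can be compared with \cite{COS13}, where faithfulness is deduced from fullness on the whole category.
\end{rem}

Although a singular point has infinitely many non-zero Betti numbers, finitely many of them are enough for the kernels considered in \cite{HLS07}.

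\begin{cor}\label{c:effective}
In Theorem \ref{t:main}, suppose that $\cK$ has Tor-amplitude in $[-w,0]$ over both $X$ and $Y$. Then it is enough to check the orthogonality relations and the inequalities \eqref{e:N} in the degrees $i$ with
\[
|i|\le\ell:=w+\dim X+\dim Y .
\]
\end{cor}

\begin{proof}
By Proposition \ref{p:adj}, $\cW_x$ lies in the degrees $[-w-\dim X,w+\dim Y]$. If $y$ is in its support, then $\bR\Gamma_y(\cW_x)$ is non-zero and lies in the degrees $[-\ell,\ell]$. Let $i$ be the degree of its lowest cohomology. Then $\Hom^i(\cK_y,\cK_x)\simeq\Hom^i(\cO_y,\cW_x)$ is the socle of that cohomology, which is non-zero. So orthogonality in the degrees $|i|\le\ell$ implies orthogonality, and $\cK$ has finite rank.

It remains to see where the inequalities are used in Lemma \ref{l:N}. At a smooth point, $\Hom^i(\cO_x,\cW_x)$ vanishes for $|i|>\ell$, so \eqref{e:N} holds there in full. In part (1) of that lemma, $\cC$ is a direct summand of $\cW_x$, so the degree $i\in[a,a+m_x]$ used in the proof satisfies $|i|\le\ell$.
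\end{proof}

To compare with strong simplicity, consider the following condition on a closed point $x$.

\begin{itemize}
\item[(S)] There are a system of parameters $f$ of $\cO_{X,x}$ and a non-zero coherent sheaf $\cG$ supported at $x$ such that $\Hom^i(\Phi(\Kos(f)),\Phi(\cG))=0$ for $i\notin[0,m_x]$.
\end{itemize}

\begin{cor}\label{c:mixed}
Let $k$ have characteristic zero and let $X$ be as in Theorem \ref{t:main}. Let $\cK$ be an admissible orthogonal kernel of finite homological dimension over $X$. Assume that
\begin{enumerate}
\item every closed point satisfies \eqref{e:N} or \textup{(S)};
\item every connected component contains a smooth point $x_0$ with $\Hom(\cK_{x_0},\cK_{x_0})=k$.
\end{enumerate}
Then $\Phi$ is fully faithful.
\end{cor}

\begin{proof}
The complex $\cP$ is perfect. Suppose that $x$ satisfies (S). By Lemma \ref{l:koszul}, $H\Phi(\cG)$ is concentrated in degree zero, and by \eqref{e:fibre} so is $\cP_x\lotimes\cG_x$. Represent $\cP_x$ by a bounded minimal complex of free modules. After tensoring with $\cG_x$, its last non-zero term contributes to the cohomology by Nakayama's lemma. Its first non-zero term contributes too, because the differential kills the socle. So $\cP_x$ is a free module in degree zero, and $\cW_x$ is a sheaf.

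In particular, if $x_0$ satisfies (S), then $\mu^i(\cW_{x_0})=0$ for $i\notin[0,m_{x_0}]$. So $x_0$ satisfies \eqref{e:N} in either case. By Lemma \ref{l:N}(2), $x_0\in V$, and hence $r=1$ everywhere. Every point satisfying (S) therefore lies in $V$, and every closed point outside $V$ satisfies \eqref{e:N}. By Proposition \ref{p:V}(2) and Lemma \ref{l:N}(1), $V$ is closed. Thus $V=X$, and we conclude by Proposition \ref{p:V}(1).
\end{proof}

\begin{rem}
Let $X$ be integral. A kernel which is strongly simple in the sense of \cite{HLS07}, \cite{HLS09} or \cite{San09} is orthogonal, by Lemma \ref{l:orth}. It satisfies (S) at every point, with $\cG=\cO_{X,x}/(f)$ in the first case and $\cG=\cO_x$ in the other two. So Corollary \ref{c:mixed} contains the non-trivial implication of \cite[Thm.~1.22]{HLS07}, \cite[Thm.~3.6]{HLS09} and \cite[Thm.~2.2]{San09}.
\end{rem}

\subsection{Sharpness of the criterion}\label{ss:sharp}

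In the first four examples $f\colon X\to Y$ is a finite bijective morphism of projective schemes, and $\Phi=f_*$. The kernel is the structure sheaf of the graph. It is flat over $X$, and its fibres $\cK_x=\cO_{f(x)}$ are pairwise orthogonal.

\begin{ex}[Finite homological dimension over $Y$]
Let $X$ and $Y$ be the rational curves with one singular point and affine rings $k[t^2,t^3]\supset k[t^2,t^5]$. Both singularities are planar, so both have Betti numbers $1,2,2,2,\dots$. Thus condition (3) of Theorem \ref{t:main} holds, and both curves are integral and Gorenstein. At the singular point, $f_*$ acts on $\Ext^1(\cO_x,\cO_x)$ as the tangent map of $f$. This is not injective, since $t^5=t^2\cdot t^3$. So $f_*$ is not faithful.
\end{ex}

\begin{ex}[Existence of a smooth point]
Let $X=\Spec k[s]/(s^4)$ and $Y=\Spec k[t]/(t^2)$, and let $f$ be given by $t=s^2$. The kernel is flat over both factors. Both schemes have $\beta_i=1$ for all $i\ge0$, so condition (3) holds. But the endomorphism algebras of $\cO_X$ and $f_*\cO_X$ have dimensions $4$ and $8$.
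\end{ex}

\begin{ex}[Embedded points]
Let $Y=\bbP^1$, and let $X$ be the relative spectrum of the trivial square-zero extension $\cO_Y\oplus\cO_y$ for some point $y$. The kernel is admissible, and $\dim\Hom^i(\cK_x,\cK_x)\le\beta_i(x)$ for all $i$ and all $x$. So the kernel is numerically simple. At the embedded point, however, $\beta_1=2$ and $\dim\Hom^1(\cK_x,\cK_x)=1$. We do not know whether the stronger condition (3) suffices for generically reduced schemes with embedded points.
\end{ex}

\begin{ex}[The rank]
If $f$ is the relative Frobenius morphism of a smooth variety of dimension $m>0$ in characteristic $p$, then the equalities in condition (3) hold, the rank is $p^m$, and $f_*$ is not fully faithful. This example is \cite[Rem.~1.25]{HLS07}.

The hypothesis on the rank in Theorem \ref{t:split} is needed even in characteristic zero. The direct image by a closed immersion of a singular variety in a smooth one has an orthogonal kernel, and it kills $\Ext^i_X(\cO_x,\cO_x)$ for $i\gg0$.
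\end{ex}

Finally, no degree can be left out of \eqref{e:N}.

\begin{prop}
Let $X$ be a smooth projective variety of dimension $m$, and let $N$ be a multiple of $m+1$. There are a smooth projective scheme $Y$ and an orthogonal kernel on $X\times Y$, with non-zero fibres, which satisfies the inequalities \eqref{e:N} for all multiples $i\ne N$ of $m+1$ and whose integral functor is not fully faithful.
\end{prop}

\begin{proof}
Suppose that $Z$ is smooth and projective, and that $\cE\in\cdbc Z$ satisfies $\bR\Hom(\cE,\cE)\simeq k\oplus k[-N]$. Take $Y=X\times Z$ and $\Phi(\cF)=\cF\boxtimes\cE$. The kernel is orthogonal and
\[
\dim\Hom^i(\cK_x,\cK_x)=\beta_i(x)+\beta_{i-N}(x).
\]
The second term is non-zero exactly for $N\le i\le N+m$, and $N$ is the only multiple of $m+1$ in this interval. So it is enough to find $Z$ and $\cE$.

If $N\ge0$, let $Z\subset\bbP^{N+1}$ be a smooth hypersurface of degree $N+2$, and let $\cE=\cO_Z$.

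If $N<0$, put $n=1-N\ge2$. Let $Z=\bbP(\cO\oplus\cO(n+1))$ over $\bbP^n$, and let $D$ be the section with normal bundle $\cO(-n-1)$. Then
\[
\bR\Gamma(\cO_Z)\simeq k,\qquad\bR\Gamma(\cO_Z(-D))=0,\qquad\bR\Gamma(\cO_Z(D))\simeq k\oplus k[-n].
\]
Let $\cE$ be the cone of a non-zero morphism $\xi\colon\cO_Z\to\cO_Z(D)[n]$. The spectral sequence computing $\Hom^*(\cE,\cE)$ starts with the two identities in degree $0$, the class $\xi$ in degree $1$, and one class in degree $1-n$. The identities are sent to $\pm\xi$. What remains is $k\oplus k[-N]$.
\end{proof}

\subsection{Geometric applications}

In this subsection $k$ has characteristic zero. Bridgeland and Maciocia \cite{BrM02} prove that certain moduli spaces are smooth by using the intersection theorem, which needs a bound on homological dimension at the point in question. For orthogonal families, Theorem \ref{t:split} requires no such bound at that point.

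\begin{prop}
Let $X$ be reduced and connected, and let $\cK$ be an admissible orthogonal kernel of finite homological dimension over $X$. Assume that \eqref{e:N} holds at one smooth point. Then $\beta_i(x)\le\dim\Hom^i(\cK_x,\cK_x)$ for every closed point $x$ and every $i$. In particular, if $\Hom^i(\cK_x,\cK_x)=0$ for a single $i\ge0$, then $x$ is a smooth point. If $Y$ is smooth, so is $X$.
\end{prop}

\begin{proof}
The rank is constant, and it is non-zero by Lemma \ref{l:N}(2). So Theorem \ref{t:split} gives the inequalities. If $\beta_i(x)=0$ for some $i\ge0$, the residue field has finite projective dimension, and $\cO_{X,x}$ is regular. If $Y$ is smooth, each $\cK_x$ is perfect, so $\Hom^i(\cK_x,\cK_x)=0$ for $i\gg0$.
\end{proof}

Theorem \ref{t:main} also lets one state the criteria of \cite{HLS07} for equivalences and for relative functors in terms of the fibres of the kernel alone.

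\begin{cor}
Let $X$ and $Y$ be projective Gorenstein schemes, with $X$ integral and $Y$ connected. Let $\cK\in\cdbc{X\times Y}$ have finite homological dimension over both factors. Then $\Phi\colon\cdbc X\to\cdbc Y$ is an equivalence if and only if $\cK$ is numerically simple over $X$ and $\cK_x\otimes\omega_Y\simeq\cK_x$ for all $x$.
\end{cor}

\begin{proof}
By \cite[Thms.~1.22 and 1.27]{HLS07}, $\Phi$ is an equivalence if and only if it is fully faithful and $\cK_x\otimes\omega_Y\simeq\cK_x$ for all $x$. Now apply Theorem \ref{t:main}.
\end{proof}

\begin{cor}
Let $X\to S$ and $Y\to S$ be flat locally projective morphisms with Gorenstein fibres. Assume that each connected component of each closed fibre $X_s$ contains a smooth point of $X_s$. Let $\cK\in\cdbc{X\times_SY}$ have finite homological dimension over $X$ and over $Y$. The relative integral functor $\cdbc X\to\cdbc Y$ defined by $\cK$ is fully faithful if and only if, for every closed point $s\in S$, the derived restriction of $\cK$ to $X_s\times Y_s$ is numerically simple over $X_s$.
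\end{cor}

\begin{proof}
By \cite[Thm.~2.4]{HLS07}, the relative functor is fully faithful if and only if the functors induced on all the closed fibres are. By flatness, the restricted kernels have finite homological dimension over both factors. Gorenstein schemes have no embedded points, so Theorem \ref{t:main} applies to each fibre.
\end{proof}

The corresponding statement for strong simplicity, \cite[Thm.~2.5]{HLS07}, assumes that the fibres are integral. Here they may be reducible and non-reduced. For instance, every Kodaira fibre with a component of multiplicity one is allowed.

\end{document}
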